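\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{assum}[theorem]{Assumption}
\newtheorem*{theorem*}{Theorem}

\def\eps{\epsilon}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\F{\mathcal{F}}
\def\one{\mathbf{1}}
\def\unif{\mathrm{Unif}}
\def\wst{\mathsf{WST}}
\def\mst{\mathsf{MST}}
\def\ust{\mathsf{UST}}
\def\diam{\mathrm{Diam}}
\def\tr{\mathrm{tr}}
\def\cc{\boldsymbol{c}}

\title{A short proof of the diameter bounds for random spanning trees between the UST and the MST of the complete graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

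\begin{document}
\maketitle

\begin{abstract}
Let $\wst^{\beta_n}_n$ be the weighted spanning tree of $K_n$ with conductances $\exp(-\beta_nU_e)$, where the $U_e$'s are independent and uniform on $[0,1]$. K\'usz, and independently Makowiec, Salvi and Sun, showed that its typical diameter is
\begin{itemize}
\item[] of order $n^{1/3}$, as for the minimum spanning tree, if $\beta_n\gg n^{4/3}\log n$, and
\item[] of order $n^{1/2}$, as for the uniform spanning tree, if $\beta_n\ll n/\log n$.
\end{itemize}
We prove both statements directly from the Aldous-Broder algorithm. Unlike the earlier proofs, ours quotes nothing about near-critical random graphs and nothing about the diameter of any random tree. As a special case, it gives a short proof that the minimum spanning tree of $K_n$ has typical diameter $\Theta(n^{1/3})$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The model and its background}

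The following model was introduced in \cite{Kus24} and \cite{MSS24}.

\begin{defi}
Give the edges of the complete graph $K_n$ on $V:=\{1,\ldots,n\}$ i.i.d.~$\unif[0,1]$ \emph{labels} $U_e$, and let $\beta_n\ge0$. Conditionally on the labels, the random spanning tree $\wst_n^{\beta_n}$ equals $T$ with probability proportional to $\exp(-\beta_n\sum_{e\in T}U_e)$. We write $\P$ for the joint law of the labels and the tree.
\end{defi}

At $\beta_n=0$ this is the uniform spanning tree $\ust_n$, whose diameter is of order $n^{1/2}$ \cite{Sze83}. Michaeli, Nachmias and Shalev \cite{MNS21} found the same order on all high dimensional graphs, and their theorem was carried over to weighted graphs in \cite{MSS23}.

If $n$ is fixed and $\beta_n\to\infty$, the model converges to the minimum spanning tree $\mst_n$, the tree with the least total label. Addario-Berry, Broutin and Reed \cite{ABR09} proved that its expected diameter is of order $n^{1/3}$, through a detailed study of the Erd\H{o}s-R\'enyi graph in and above the critical window.

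The known proofs for $\wst_n^{\beta_n}$ build on these two long arguments. The purpose of this paper is to do without them.

\subsection{Main results and open questions}

\paragraph{Fast-growing parameters.}
\begin{theorem}\label{thm:large}
For every $\eps>0$ there is a $C=C(\eps)$ such that, whenever $n\ge2$ and $\beta_n\ge n^{4/3}\log n$,
$$\P\left(C^{-1}n^{1/3}\le\diam(\wst_n^{\beta_n})\le Cn^{1/3}\right)\ge1-\eps.$$
\end{theorem}
We prove this in Subsection \ref{subsec:large}. Since $C$ does not depend on $\beta_n$, letting $\beta_n\to\infty$ for fixed $n$ gives the same bounds for $\mst_n$.

\paragraph{Slowly growing parameters.}
\begin{theorem}\label{thm:small}
For every $\eps>0$ there is a $C=C(\eps)$ such that, whenever $n\ge2$ and $0\le\beta_n\le\frac{n}{300\log n}$,
$$\P\left(C^{-1}n^{1/2}\le\diam(\wst_n^{\beta_n})\le Cn^{1/2}\right)\ge1-\eps.$$
\end{theorem}
We prove this in Section \ref{sec:small}.

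The diameter always lies between $1$ and $n$, so finitely many values of $n$ can be absorbed into $C$. Therefore these statements contain Theorems 1.6 and 1.7 of \cite{Kus24}, which assume $\beta_n\gg n^{4/3}\log n$ and $\beta_n\ll n/\log n$, as well as Theorem 1.1 of \cite{MSS24}. For the same reason \emph{we assume throughout that $n$ is large}. How large it must be, and the $o(1)$ terms below, never depend on the value of $\beta_n$ within the range considered.

\paragraph{Open problems.} We do not treat the parameters between the two ranges. For $\beta_n=n^{1+\gamma}$ with $0<\gamma<1/3$, the diameter is conjectured in \cite{MSS24} to be $n^{(1-\gamma)/2+o(1)}$.

\subsection{Outline of the paper}

Section \ref{sec:det} concerns fixed conductances. There we show that the random walk explores almost greedily when $\beta$ is large, and we bound the diameter on a balanced expander. In Section \ref{sec:large} we combine greediness with the independence of the unexplored labels to get Theorem \ref{thm:large}. In Section \ref{sec:small} we check that the network is a balanced expander for small $\beta_n$, which gives Theorem \ref{thm:small}.

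Apart from linear algebra and basic facts on Markov chains, we use four outside results: the Aldous-Broder theorem, Kolmogorov's maximal inequality, Harris's inequality and the matrix Chernoff bound.

\subsection{Connection to earlier proofs}

\paragraph{Large $\beta_n$.} Both \cite{Kus24} and \cite{MSS24} follow \cite{ABR09}. They track the largest component of the Erd\H{o}s-R\'enyi graph along a geometric sequence of parameters. They import estimates on its size and on the longest paths inside and outside it, and a further argument covers the passage from the last parameter to the whole graph.

We keep two ideas from these works: the geometric scales with a subcritical remainder, from \cite{ABR09}, and the `relaxed greediness' of the Aldous-Broder algorithm, from Subsection 2.2 of \cite{Kus24}. Our change is to replace the largest component by the set of the first $s$ visited vertices. These sets are nested and have deterministic sizes. Moreover, all descendants of the newest vertex lie in a part of the graph whose labels are still i.i.d. As a result, a single first moment estimate handles all scales at once.

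The Erd\H{o}s-R\'enyi graph was explored in the order of Prim's algorithm by Broutin and Marckert \cite{BM16}. The binomial count in Lemma \ref{lemma:labels} goes back to Martin-L\"of \cite{ML86} and Karp \cite{Kar90}. Lemma \ref{lemma:arm} is a form of the classical comparison with a branching process. Counting the vertices that start long paths is in the spirit of Nachmias and Peres \cite{NP08}.

\paragraph{Small $\beta_n$.} Both \cite{Kus24} and \cite{MSS24} verify the hypotheses of the weighted version \cite{MSS23} of the main theorem of \cite{MNS21}. The proof in \cite{MNS21} samples one path of the tree, estimates its length and capacity on an auxiliary graph, contracts it, and applies a recursion of Hutchcroft \cite{Hut20} to an interlacement process on the contracted graph.

Our inequality \eqref{formula:recursion} is Hutchcroft's recursion. We observe that on an expander it can be applied to the whole tree, using only a time shift of one stationary walk, and that it then bounds the diameter at once. The lower bound uses cut times, as in \cite{PR04,MNS21}.

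\section{\texorpdfstring{$\wst(\cc)$}{WST(c)} for deterministic conductances}\label{sec:det}

\subsection{Notation and the Aldous-Broder algorithm}

Let $\cc$ be a collection of positive conductances $c(x,y)=c(y,x)$ on the edges of $K_n$, and put $c(x):=\sum_{y\ne x}c(x,y)$. The tree $\wst(\cc)$ equals $T$ with probability proportional to $\prod_{e\in T}c(e)$. The random walk $X_0,X_1,\ldots$ has transition probabilities $P(x,y):=c(x,y)/c(x)$, and it is reversible with respect to the distribution $\pi(x)\propto c(x)$. A path never repeats a vertex, and its length is its number of edges.

\begin{notation}
We list the vertices as $v_1=X_0,v_2,\ldots,v_n$ in the order of their first visits. Let $\sigma_s$ be the time of the first visit to $v_s$, and let $V_s:=\{v_1,\ldots,v_s\}$, $V_0:=\emptyset$. The \emph{Aldous-Broder tree} of the walk is rooted at $X_0$, and the parent of $v_s$ is $X_{\sigma_s-1}$ for $s\ge2$.
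\end{notation}

\begin{theorem*}[\cite{Ald90,Bro89}; Corollary 4.9 of \cite{LP16}]
For every starting vertex, the Aldous-Broder tree, with its root forgotten, has the law of $\wst(\cc)$.
\end{theorem*}

The \emph{height} of a rooted tree is the largest distance from the root, so the diameter is at most twice the height. Both upper bounds rely on the following immediate property of the Aldous-Broder tree:
\begin{equation}\label{formula:order}
\text{each vertex is first visited before all of its descendants.}
\end{equation}

\subsection{Almost greedy exploration}

In this subsection the labels are arbitrary fixed numbers, $\beta>0$ and $c(e)=\exp(-\beta U_e)$. Let $G_p$ be the graph on $V$ formed by the edges with label at most $p$, and set
$$\delta:=\frac{6\log n}{\beta},\qquad m_s:=\min\{U_{xy}:\ x\in V_s,\ y\notin V_s\}\quad(1\le s<n).$$
We call the walk \emph{$\delta$-greedy} if, for every $s<n$, all the edges it crosses between the times $\sigma_s$ and $\sigma_{s+1}$ have label at most $m_s+\delta$.

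\begin{lemma}\label{lemma:greedy}\leavevmode
\begin{itemize}
\item[a)] From any starting vertex, the walk is $\delta$-greedy with probability at least $1-n^{-2}$.
\item[b)] With probability at least $1-n^{-1}$, the following holds for all $p$: if two vertices are connected in $G_p$, then the path between them in $\wst(\cc)$ lies in $G_{p+\delta}$.
\end{itemize}
\end{lemma}

\begin{proof}
a) If the walk is not $\delta$-greedy, then there are oriented edges $(x,y)$ and $(z,w)$ with $U_{zw}>U_{xy}+\delta$ such that the walk starts a step from $z$ to $w$ at a time when it has visited $x$ but not $y$.

Fix such a pair of edges, and let $g$ be the Green function of the walk killed at $y$. Each visit to $x$ is followed by a step to $y$ with probability $c(x,y)/c(x)$, so $g(z,x)\le g(x,x)\le c(x)/c(x,y)$. By the strong Markov property at the first visit to $x$ and by reversibility, the expected number of steps as above is at most
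$$g(x,z)\frac{c(z,w)}{c(z)}=g(z,x)\frac{c(z,w)}{c(x)}\le\frac{c(z,w)}{c(x,y)}\le e^{-\beta\delta}=n^{-6}.$$
There are at most $n^4$ pairs of oriented edges.

b) Generate the tree by a walk from $x$, and suppose that this walk is $\delta$-greedy. If $y$ is connected to $x$ in $G_p$, then $m_s\le p$ as long as $y\notin V_s$. Hence the walk uses only edges of $G_{p+\delta}$ until it reaches $y$, and these edges include the tree path from $x$ to $y$. The law of the unrooted tree does not depend on $x$, so a union bound over $x$ finishes the proof.
\end{proof}

\subsection{The diameter on balanced expanders}

\begin{assum}\label{assum}
The network satisfies:
\begin{itemize}
\item[(i)] $\frac1{2n}\le\pi(x)\le\frac2n$ for all $x$;
\item[(ii)] apart from the simple eigenvalue $1$, all eigenvalues of $P$ lie in $[-\frac12,\frac12]$;
\item[(iii)] $P(x,y)\le1/\log n$ for all $x,y$.
\end{itemize}
\end{assum}

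We first recall a standard hitting estimate, with its proof.

\begin{lemma}\label{lemma:hit}
Under Assumption \ref{assum}, let $1\le L\le n/\log n$ and $s:=\lfloor11n/L\rfloor$. From any starting vertex, the probability that $X_0,\ldots,X_s$ all avoid a given set $A$ with $|A|\ge L$ is at most $1/4$.
\end{lemma}

\begin{proof}
We work in $L^2(\pi)$. If $h$ vanishes on $A$, then (ii) and the Cauchy-Schwarz inequality give
$$|\langle h,Ph\rangle|\le\tfrac12\|h\|^2+\tfrac12\langle h,\one\rangle^2\le\left(1-\tfrac12\pi(A)\right)\|h\|^2.$$
So the self-adjoint operator obtained by restricting $P$ to $V\setminus A$ has norm at most $1-\frac{L}{4n}$. Hence a stationary walk avoids $A$ for $k$ steps with probability at most $e^{-kL/(4n)}$.

For $r:=\lceil\log_2(2n)\rceil$, (i) and (ii) give $|P^r(x,y)/\pi(y)-1|\le2^{-r}/\sqrt{\pi(x)\pi(y)}\le1$, so the law of $X_r$ is at most $2\pi$. Since $s-r\ge9n/L$, the probability in question is at most $2e^{-9/4}<1/4$.
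\end{proof}

\begin{prop}\label{prop:expander}
Under Assumption \ref{assum}, the following hold.
\begin{itemize}
\item[a)] If $L\le n/\log n$ is a power of $2$, then $\P(\diam(\wst(\cc))\ge4L)\le48n/L^2$.
\item[b)] For every integer $t\ge1$, we have $\P(\diam(\wst(\cc))<t/2)\le4t^2/n+24/\log n$.
\end{itemize}
\end{prop}

\begin{proof}
Start the walk from $\pi$, and let $T$ be its Aldous-Broder tree.

a) Let $N_L(T)$ be the number of vertices that have a descendant $L$ generations below them. We claim that
\begin{equation}\label{formula:recursion}
\E N_{2L}(T)\le\frac{12n}{L}+\frac14\,\E N_L(T)\qquad\text{for all integers }1\le L\le n/\log n.
\end{equation}
Take $s$ from Lemma \ref{lemma:hit} and put $S:=\{X_0,\ldots,X_s\}$, so that $|S|\le12n/L$. Let $T'$ be the Aldous-Broder tree of the shifted walk $X_s,X_{s+1},\ldots$. The rooted trees $T$ and $T'$ have the same law, and each vertex outside $S$ has the same parent in both.

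Suppose that $v\notin S$ is counted by $N_{2L}(T)$, and take a descending path of length $2L$ from $v$ in $T$. By \eqref{formula:order} this path avoids $S$, so it is a descending path of $T'$ as well. Its midpoint $w$ has two properties:
\begin{itemize}
\item[$\circ$] $w$ is counted by $N_L(T')$ and has at least $L$ ancestors in $T'$;
\item[$\circ$] the set of its nearest $L$ ancestors in $T'$ is disjoint from $S$.
\end{itemize}
Also, $w$ determines $v$, which is its $L^{th}$ ancestor in $T'$. Now condition on the shifted walk. This determines $T'$, while $X_s,X_{s-1},\ldots,X_0$ is a random walk from $X_s$, by reversibility. By Lemma \ref{lemma:hit}, each $w$ with the first property has the second with conditional probability at most $1/4$. This proves \eqref{formula:recursion}.

For $F(L):=\frac Ln\E N_L(T)$ we have $F(1)\le1$, and \eqref{formula:recursion} reads $F(2L)\le24+F(L)/2$. Thus $\E N_L(T)\le48n/L$ for the powers of $2$ up to $n/\log n$. If the diameter is at least $4L$, then the height is at least $2L$, and so $N_L(T)\ge L$. Markov's inequality gives a).

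b) Call $i\in\{1,\ldots,t\}$ a \emph{cut time} if $\{X_0,\ldots,X_{i-1}\}$ and $\{X_i,\ldots,X_t\}$ are disjoint. In that case the edge $X_{i-1}X_i$ is crossed only once in the first $t$ steps, and it separates $X_0$ from $X_t$ in the graph formed by these steps. The tree path from $X_0$ to $X_t$ lies in this graph, so $\diam(T)$ is at least the number of cut times.

A coincidence $X_j=X_{j+k}$ requires $k\ge2$, and it prevents $k$ times from being cut times. By (iii), $\tr P^2=\sum_{x,y}P(x,y)P(y,x)\le n/\log n$. Hence (i) and (ii) give, for $k\ge2$,
$$\P(X_j=X_{j+k})\le\frac2n\,\tr P^k\le\frac2n\left(1+2^{2-k}\,\tr P^2\right)\le\frac2n+\frac{2^{3-k}}{\log n}.$$
So the expected number of $i\in\{1,\ldots,t\}$ that are not cut times is at most
$$t\sum_{k=2}^tk\left(\frac2n+\frac{2^{3-k}}{\log n}\right)\le t\left(\frac{2t^2}{n}+\frac{12}{\log n}\right),$$
and Markov's inequality gives b).
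\end{proof}

\section{\texorpdfstring{$\wst_n^{\beta_n}$ for large $\beta_n$'s}{WST for large parameters} and the unexplored graph}\label{sec:large}

In this section the labels are random and $\beta_n\ge n^{4/3}\log n$, so $\delta\le6n^{-4/3}$. The walk starts at the vertex $1$, and $T$ is its Aldous-Broder tree. By \emph{step} $s$ we mean the part of the walk between $\sigma_s$ and $\sigma_{s+1}$, which ends by attaching $v_{s+1}$ to the tree.

\subsection{Heuristics behind the exponents}

This subsection is only a guide and is not used in the proof. For $s\ll n$, the label $m_s$ is roughly $\frac1n(1+\frac{s}{2n})$, with relative fluctuations of order $s^{-1/2}$. On the $n-s$ unvisited vertices, the edges below this label form an Erd\H{o}s-R\'enyi graph of mean degree about $1-\frac s{2n}$. By \eqref{formula:order}, the descendants that $v_{s+1}$ acquires in the near future must be found in this graph.

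We group the steps into blocks on which $s\approx fn^{2/3}$. A block adds to the height at most $\ell$ plus the number of its vertices that start a path of length $\ell$ in the unexplored graph. In expectation this is about $\ell+\frac s\ell e^{-\Omega(\ell s/n)}$. For $\ell=n^{1/3}\min(f,1/f)^{3/4}$, this cost is of order $n^{1/3}$ at $f=1$, and it is summable over geometrically spaced values of $f$. The error $\delta$ is harmless when $n\delta\ell=O(1)$, which explains the exponent $4/3$.

\subsection{The labels on the boundary and in the unexplored graph}

Let $\F_s$ be the $\sigma$-field generated by the walk up to time $\sigma_s$ and by the labels of the edges with an endpoint in $V_{s-1}$.

\begin{lemma}\label{lemma:fresh}
Given $\F_s$, the labels of the edges inside $V\setminus V_{s-1}$ are i.i.d.~$\unif[0,1]$.
\end{lemma}

\begin{proof}
Fix a possible trajectory up to time $\sigma_s$; it determines $V_{s-1}$. Given all the labels, its probability is a product of transition probabilities out of vertices of $V_{s-1}$. This product does not involve the labels inside $V\setminus V_{s-1}$.
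\end{proof}

We will measure time by
$$\varphi(s):=\log\frac{n}{n-s}\qquad(1\le s<n).$$
The ratio $\varphi(s)/s$ is increasing, and
\begin{equation}\label{formula:phi}
\frac sn\le\varphi(s)\le\frac{s}{n-s},\qquad\frac{n\varphi(s)}{s}=\frac{\varphi(s)}{1-e^{-\varphi(s)}}\le e^{\varphi(s)/2},
\end{equation}
where the last inequality is $\varphi\le2\sinh(\varphi/2)$.

\begin{lemma}\label{lemma:labels}
Let $1\le a\le b<n$ be integers, let $0<\eta\le1$, and put $\kappa:=\frac{\varphi(b)}{b}+\frac\eta n$. Then
$$\P\left(\max_{a\le s\le b}m_s>\kappa\right)\le\frac{3nb}{\eta^2a^2(n-b)}.$$
\end{lemma}

\begin{proof}
For $x\in V$ and $1\le r<n$, let $\xi_{x,r}:=U_{xv_r}$ if $x\notin V_r$, and let $\xi_{x,r}$ be an auxiliary independent $\unif[0,1]$ variable if $x\in V_r$. The columns $(\xi_{x,r'})_{x\in V}$ with $r'<r$ are determined by $\F_r$ and their own auxiliary variables. Given this information, column $r$ is i.i.d.~uniform by Lemma \ref{lemma:fresh}. So the whole array is i.i.d.~uniform.

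Let $R_s$ be the number of $x\in V$ such that $\xi_{x,r}>1-e^{-\kappa}$ for all $r\le s$. Then $R_s\sim\mathrm{Bin}(n,e^{-\kappa s})$, and $M_s:=e^{\kappa s}R_s/n$ is a martingale with mean $1$. Using $e^{\eta b/n}\le1+2b/n$,
$$\mathrm{Var}(M_b)=\frac{e^{\kappa b}-1}{n}=\frac1n\left(\frac{n\,e^{\eta b/n}}{n-b}-1\right)\le\frac{3b}{n(n-b)}.$$
Suppose that $m_s>\kappa$ for some $s\in[a,b]$. Since $\kappa\ge1-e^{-\kappa}$, every vertex outside $V_s$ is counted by $R_s$. Thus $R_s\ge n-s$, and
$$M_s\ge e^{\kappa s-\varphi(s)}\ge e^{\eta s/n}\ge1+\frac{\eta a}{n}.$$
Kolmogorov's maximal inequality bounds the probability of this by $\mathrm{Var}(M_b)\,(\eta a/n)^{-2}$.
\end{proof}

\begin{lemma}\label{lemma:arm}
Let $0<p<1$ and $\mu\ge kp/(1-p)$. In the Erd\H{o}s-R\'enyi graph $G(k,p)$, a given vertex starts a path of length $L$ with probability at most $2\mu^{L/2}/(L+1)$.
\end{lemma}

\begin{proof}
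Call this probability $\alpha_L$. We have $\alpha_0=1$, and we may assume that $\alpha_L>0$. Let $1\le i\le L$. A vertex $v$ starts a path of length $i$ exactly when, for some $w$, the edge $vw$ is present and $w$ starts a path of length $i-1$ avoiding $v$. For each $w$ this is an increasing event of probability at most $p\alpha_{i-1}$. By Harris's inequality \cite{Har60}, the probability of an intersection of decreasing events is at least the product of their probabilities, so
$$1-\alpha_i\ge(1-p\alpha_{i-1})^k\ge\exp(-\mu\alpha_{i-1}).$$
Since $1-e^{-y}\le y/(1+y/2)$ for $y\ge0$, this gives $\alpha_i^{-1}\ge\frac12+\mu^{-1}\alpha_{i-1}^{-1}$. By iteration and the inequality of arithmetic and geometric means,
\[\alpha_L^{-1}\ge\frac12\sum_{i=0}^L\mu^{-i}\ge\frac{L+1}{2}\,\mu^{-L/2}.\qedhere\]
\end{proof}

\subsection{The typical diameter for large \texorpdfstring{$\beta_n$}{parameter}'s}\label{subsec:large}

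\begin{notation}
Fix $K\ge1$. For $j\in\Z$, let $f_j:=(3/2)^j$, $g_j:=(3/2)^{-3|j|/4}$, $\ell_j:=g_jn^{1/3}$ and
$$I_j:=\left\{s\in\Z:\ n^{1/3}\le s\le n-n^{1/3},\ \ f_j\le n^{1/3}\varphi(s)<\tfrac32f_j\right\}.$$
Let $J:=\{j:I_j\ne\emptyset\}$. For $j\in J$, the block $I_j$ is an interval of integers $[a_j,b_j]$, and we put
$$\kappa_j:=\frac{\varphi(b_j)}{b_j}+\frac{K}{n\ell_j},\qquad p_j:=\kappa_j+\delta.$$
Let $A_K$ be the event that, for all $j\in J$, every edge crossed during the steps $s\in I_j$ has label at most $p_j$.
\end{notation}

The blocks cover all but at most $2n^{1/3}$ steps. On them $n^{-2/3}\le\varphi(s)\le\frac23\log n$, so $|J|=O(\log n)$ and
$$\frac{n^{1/12}}{\log n}\le\ell_j\le n^{1/3}\qquad(j\in J).$$
In particular $K/\ell_j\le1$ for large $n$, and $n\delta\le6/\ell_j$. By \eqref{formula:phi},
\begin{equation}\label{formula:pj}
np_j\le e^{\varphi(b_j)/2}+\frac{K+6}{\ell_j}\le\exp\left(\frac34f_jn^{-1/3}+\frac{K+6}{\ell_j}\right).
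\end{equation}

\begin{lemma}\label{lemma:good}
There is an absolute constant $C_0$ such that $\P(A_K^c)\le C_0K^{-2}+o(1)$.
\end{lemma}

\begin{proof}
The event $A_K$ holds if the walk is $\delta$-greedy and $\max_{s\in I_j}m_s\le\kappa_j$ for all $j\in J$. The first condition fails with probability at most $n^{-2}$, by Lemma \ref{lemma:greedy} a). For the second, note that $b_j/a_j\le\varphi(b_j)/\varphi(a_j)\le3/2$. So Lemma \ref{lemma:labels} with $\eta=K/\ell_j$ gives
\begin{equation}\label{formula:fail}
\P\left(\max_{s\in I_j}m_s>\kappa_j\right)\le\frac{9\,n\,\ell_j^2}{2K^2a_j(n-b_j)}.
\end{equation}
If $b_j\le n/2$, then $a_j\ge n\varphi(a_j)/2\ge f_jn^{2/3}/2$ by \eqref{formula:phi}. Then \eqref{formula:fail} is at most $18K^{-2}g_j^2/f_j$, and $\sum_{j\in\Z}g_j^2/f_j<\infty$.

If $b_j>n/2$, then $f_j\ge\frac23n^{1/3}\log2$, so $\ell_j=O(n^{1/12})$. Since $a_j\ge n/3$ and $n-b_j\ge n^{1/3}$, the bound \eqref{formula:fail} is $O(n^{-1/6})$. There are $O(\log n)$ such blocks.
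\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
Choose $K$ such that $\P(A_K^c)\le\eps/4$ for large $n$.

\emph{1) The upper bound.} Put $L_j:=\lfloor\ell_j\rfloor$. Call a step $s\in I_j$ \emph{long} if $v_{s+1}$ starts a path of length $L_j$ in the induced graph $G_{p_j}[V\setminus V_s]$. Let $Y_j$ be the number of long steps in $I_j$.

Take a descending path from the root of $T$. By \eqref{formula:order}, its non-root vertices are attached at steps $s_1<s_2<\cdots$. Suppose that $A_K$ holds and that both $s_i$ and $s_{i+L_j}$ belong to $I_j$. Then the $L_j$ edges of the path that follow $v_{s_i+1}$ are added during steps of $I_j$, and they avoid $V_{s_i}$. So $s_i$ is long. Thus, among the $s_i$'s in $I_j$, all but the last $L_j$ are long, and
\begin{equation}\label{formula:height}
\mathrm{height}(T)\le H:=2n^{1/3}+\sum_{j\in J}(\ell_j+Y_j)\qquad\text{on }A_K.
\end{equation}

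We estimate $\E H$ without any conditioning on $A_K$. Let $s\in I_j$. By Lemma \ref{lemma:fresh}, given $\F_{s+1}$, the graph $G_{p_j}[V\setminus V_s]$ is a $G(n-s,p_j)$ in which $v_{s+1}$ is a fixed vertex. The first inequality in \eqref{formula:pj} shows that $p_j=O(n^{-2/3})$, hence $(1-p_j)^{-1}\le e^{1/\ell_j}$. Also $n-s=ne^{-\varphi(s)}\le n\exp(-f_jn^{-1/3})$. Together with \eqref{formula:pj}, these give
$$\frac{(n-s)p_j}{1-p_j}\le\mu_j:=\exp\left(-\frac14f_jn^{-1/3}+\frac{K+7}{\ell_j}\right).$$
We have $\ell_j/2\le L_j\le\ell_j<L_j+1$ and $|I_j|\le b_j\le n\varphi(b_j)\le\frac32f_jn^{2/3}$. So Lemma \ref{lemma:arm} yields
$$\E Y_j\le|I_j|\,\frac{2\mu_j^{L_j/2}}{L_j+1}\le3e^{(K+7)/2}\,n^{1/3}\,\frac{f_j}{g_j}\,e^{-f_jg_j/16}.$$
The factor $(f_j/g_j)e^{-f_jg_j/16}$ is at most $f_j^{1/4}$ for $j\le0$, and it equals $f_j^{7/4}\exp(-f_j^{1/4}/16)$ for $j>0$. Hence it is summable over $\Z$, as is $g_j$. Therefore $\E H\le C_1n^{1/3}$ with $C_1$ depending only on $K$. By \eqref{formula:height} and Markov's inequality,
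$$\P\left(\diam(T)>\frac{8C_1}{\eps}\,n^{1/3}\right)\le\P(A_K^c)+\frac\eps4\le\frac\eps2.$$

\emph{2) The lower bound.} The block $I_0$ has $(\frac12+o(1))n^{2/3}$ elements. On $A_K$, the walk uses only edges of $G_{p_0}$ during these steps, so the vertices $v_s$ with $s\in I_0$ are all connected in $G_{p_0}$. If the event in Lemma \ref{lemma:greedy} b) also holds, then the tree paths between them lie in $G_q$, where $q:=p_0+\delta$. If moreover $\diam(T)\le\gamma n^{1/3}$, then $G_q$ contains at least $n^{4/3}/5$ oriented paths of length between $1$ and $\gamma n^{1/3}$, one for each ordered pair of these vertices.

On the other hand, $nq\le\exp((K+13)n^{-1/3})$ by \eqref{formula:pj}. So the expected number of such paths in $G_q$ is at most
$$n\sum_{1\le k\le\gamma n^{1/3}}(nq)^k\le\gamma\,e^{(K+13)\gamma}\,n^{4/3}.$$
By Markov's inequality,
$$\P\left(\diam(T)\le\gamma n^{1/3}\right)\le\P(A_K^c)+\frac1n+5\gamma\,e^{(K+13)\gamma},$$
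which is at most $\eps/2$ if $\gamma=\gamma(\eps)>0$ is small and $n$ is large.
\end{proof}

\section{\texorpdfstring{$\wst_n^{\beta_n}$ for small $\beta_n$'s}{WST for small parameters} and the spectrum of the network}\label{sec:small}

It remains to verify Assumption \ref{assum}. We use the following form of the matrix Chernoff bound.

\begin{theorem*}[Theorem 1.1 of \cite{Tro12}]
Let $Z_1,\ldots,Z_N$ be independent random positive semidefinite $k\times k$ matrices of norm at most $R$, with $\sum_i\E Z_i=dI$. For $0<\eta<1$, all eigenvalues of $\sum_iZ_i$ lie in $[(1-\eta)d,(1+\eta)d]$ with probability at least $1-2k\exp(-\eta^2d/(3R))$.
\end{theorem*}

\begin{prop}\label{prop:spectrum}
If $0\le\beta_n\le\frac n{300\log n}$, then the conductances $c(e)=\exp(-\beta_nU_e)$ satisfy Assumption \ref{assum} with probability $1-o(1)$.
\end{prop}

\begin{proof}
Put $d:=n\,\E c(e)\ge n/(1+\beta_n)\ge250\log n$. The Laplacian of the network is
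$$\Delta:=\sum_{xy\in E(K_n)}c(x,y)(\one_x-\one_y)(\one_x-\one_y)^{\top}.$$
On the $(n-1)$-dimensional space orthogonal to the constants, the summands are independent, positive semidefinite and of norm at most $2$, and $\E\Delta=dI$. Take $\eta=1/6$ in the matrix Chernoff bound. With probability at least $1-2ne^{-d/216}=1-o(1)$, all eigenvalues of $\Delta$ on this space lie in $[\frac56d,\frac76d]$. We work on this event.

We have $c(x)=\one_x^{\top}\Delta\one_x$, and the projection of $\one_x$ to the above space has squared norm $1-1/n$. Hence $\frac45d\le c(x)\le\frac76d$ for all $x$. This gives (i), and also (iii), because $c(x,y)\le1$.

The eigenvalues of $I-P$ are the min-max values of the quotient $h^{\top}\Delta h/\sum_xc(x)h(x)^2$. So the $i^{th}$ of them lies between the $i^{th}$ eigenvalue of $\Delta$ divided by $\frac76d$ and the same eigenvalue divided by $\frac45d$. Apart from a single $0$, they all lie in $[\frac57,\frac{35}{24}]\subseteq[\frac12,\frac32]$, which gives (ii).
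\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
Fix $C\ge8$ and condition on labels for which Assumption \ref{assum} holds. Apply Proposition \ref{prop:expander} a) with the power of $2$ satisfying $\frac C8n^{1/2}\le L<\frac C4n^{1/2}$, and part b) with $t:=\lceil2C^{-1}n^{1/2}\rceil$. Together with Proposition \ref{prop:spectrum}, this gives
$$\P\left(\diam(\wst_n^{\beta_n})\notin\left[C^{-1}n^{1/2},\,Cn^{1/2}\right]\right)\le\frac{48\cdot64+16}{C^2}+o(1).$$
The right-hand side is less than $\eps$ if $C=C(\eps)$ and $n$ are large.
\end{proof}

\end{document}
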